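\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pp}{{\mathbb P}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\II}{{\mathbb I}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ii}{{\mathcal I}}
\newcommand{\oo}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\dm}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Pfaffian representation and Gorenstein subschemes of general surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

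\begin{abstract}
Let $M$ be the degree matrix of a skew-symmetric matrix of forms in $\cc[x_0,\dots,x_3]$, and let $d$ be the degree of the Pfaffian. We ask whether a general form of degree $d$ is a Pfaffian with degree matrix $M$. For connected $M$, a class containing all matrices with positive entries, we prove that an explicit count of parameters gives the answer, with at most finitely many exceptions over all sizes and degrees. This determines the corresponding arithmetically Cohen--Macaulay bundles of rank two on general surfaces of large degree. The main tool holds in every $\pp^n$. It is a necessary and sufficient condition for a general hypersurface, of degree at least the socle degree, to contain a member of a complete family of arithmetically Gorenstein sets of points.
\end{abstract}

\maketitle

\section{Introduction}

Chiantini and Migliore \cite{CM} found all the degree matrices with which a general ternary form can be written as a determinant, and hence all the Hilbert--Burch matrices of finite subschemes of a general plane curve. In four variables and degree $d\ge4$, the Noether--Lefschetz theorem excludes non-trivial determinants. Their place is taken by Pfaffians. These correspond to arithmetically Cohen--Macaulay (ACM) bundles of rank two, and to arithmetically Gorenstein (AG) sets of points on the surface \cite{Be}.

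In higher dimension even Pfaffians disappear: a general hypersurface of dimension at least $3$ and degree at least $6$ has no indecomposable ACM bundle of rank two \cite{KRR1,KRR2}. So surfaces are the remaining case in which the question is alive in all degrees.

\begin{prob}\label{problem}
For which degree matrices $M$ is a general form of degree $d$ in $\cc[x_0,\dots,x_3]$ the Pfaffian of a skew-symmetric matrix with degree matrix $M$?
\end{prob}

Earlier answers fix either the degree or the shape of $M$. Cubics are treated in \cite{Fa}, quintics in \cite{CF1}, and sextics in \cite{Pa}. By Beauville and Schreyer \cite{Be}, a general surface is a linear Pfaffian exactly when $d\le15$. Almost linear matrices are studied in \cite{CF2}. Matrices of size $4$ correspond to complete intersection points, for which an asymptotic answer is given in \cite{CCG2}. That size is an instance of Fr\"oberg's conjecture (see \cite{CCG1}, and \cite{BDL} for recent work on the conjecture), and we claim no novelty for it. In larger size, the submaximal Pfaffians are far from being general forms.

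We treat all sizes and degrees together. In section 2 we attach to $M$ an integer $\varepsilon(M)$, the expected number of moduli of representations of a given form. We also define \emph{connected} matrices, by the positivity of certain entries near the antidiagonal. Theorem \ref{main} states the following.

\smallskip
\emph{Let $M$ be connected, of degree $d\ge109$. A general form of degree $d$ is a Pfaffian with degree matrix $M$ if and only if $\varepsilon(M)\ge0$. The same holds for every $d\ge4$ in a range of connected matrices containing all those whose bundle is not stable.}
\smallskip

The proof rests on Theorem \ref{points}, valid in any $\pp^n$. Take a complete family of AG sets of points, with socle degree at most $d$ and ideal generated in degrees at most $d$. Then a general hypersurface of degree $d$ contains a member of the family if and only if, for each $j$, every $j$ of the points move with at least $j$ parameters.

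When $d$ is so large that the tangent hyperplanes at the points can be chosen independently, this follows from Rado's theorem on independent transversals \cite{Ra}. That range is too small for Problem \ref{problem}. We use Gorenstein duality instead. It turns a linear relation among the conditions imposed by the points into an operator on the first-order motions of the points inside the hypersurface. Products of these operators isolate the motion of a single point.

We do not solve Problem \ref{problem} completely. Finitely many connected matrices are left undecided by our argument, among them the linear ones of degree $6\le d\le15$ settled in \cite{Be}. For matrices that are not connected, the count of parameters is not sufficient (Example \ref{notconn}), and we obtain only the criterion of Theorem \ref{points}, in its range of degrees.

Section 2 contains the definitions. Section 3 describes the sets of points attached to $M$ and computes the dimension of their family. Section 4 proves the criterion in $\pp^n$, and section 5 the main theorem. Section 6 gives consequences and examples.

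\section{Foundations}

Except in section 4, $S=\cc[x_0,\dots,x_3]$. We write $\dm{j}=\dim S_j$, so that $\dm{j}=0$ for $j<0$.

\begin{defn}
Let $a_1\ge\dots\ge a_{2k}$ be all in $\ZZ$ or all in $\frac12+\ZZ$. We call $M=(a_i+a_j)$ a \emph{degree matrix}, of \emph{degree} $d=\sum a_i$. Let $V_M$ be the space of skew-symmetric matrices $\varphi$ with $\varphi_{ij}\in S_{a_i+a_j}$. We say that $M$ is \emph{dominant} if $\Pf:V_M\to S_d$ is dominant.
\end{defn}

\begin{rem}
If $a_i+a_j=0$ for some $i\ne j$, the entry $\varphi_{ij}$ is in general a unit. One can then split off the rows and columns $i,j$ without changing the closure of the image of $\Pf$. The case $k=1$ is trivial. So we always assume that $k\ge2$ and that $a_i+a_j\neq0$ for $i\ne j$.
\end{rem}

\begin{defn}
$M$ is \emph{admissible} if $a_i+a_{2k+3-i}>0$ for $3\le i\le k+1$. It is \emph{connected} if moreover $a_i+a_{2k+4-i}>0$ for $4\le i\le k+1$.
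\end{defn}

Connectedness is the condition found in \cite{HTV} for hyperplane sections of integral AG curves in $\pp^4$. Admissibility is no restriction for our problem.

\begin{ex}
Suppose that $d\ge4$ and $a_i+a_{2k+3-i}<0$ for some $3\le i\le k+1$. The last $i-2$ columns of $\varphi$ vanish outside the first $i-1$ rows. So $F=\Pf\varphi$ is a combination of the maximal minors of this block, with coefficients of positive degree. If $F$ is irreducible, its surface contains an ACM curve of whose ideal $F$ is not a minimal generator. By the Noether--Lefschetz theorem, $M$ is not dominant.
\end{ex}

\begin{defn}
The \emph{expected number of moduli} of $M$ is
$$\varepsilon(M)=\sum_{i<j}\dm{a_i+a_j}-\sum_{i,j}\dm{a_i-a_j}+\sum_{i\le j}\dm{-a_i-a_j}+\dm{2a_1-d}-\bigl(\dm{d}-1\bigr).$$
\end{defn}

The first sum is $\dim V_M$ and the second counts changes of basis. The next two terms count changes of basis that fix $\varphi$.

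\section{Pfaffians and subschemes}

Let $M$ be admissible. Put $r=2k-1$ and, for $1\le i\le r$,
$$b_i=a_{i+1},\qquad \sigma=\sum b_i=d-a_1,\qquad p_i=\sigma-b_i.$$
We also put
$$\alpha=p_1,\qquad \beta=p_2,\qquad p_0=\sigma-a_1=d-2a_1\le\alpha,\qquad \mu=\#\{i:b_i=a_1\}.$$
Admissibility gives $\alpha=b_2+\dots+b_r\ge k-1$ and $|b_i|<\sigma$.

Let $\psi$ be obtained from $\varphi$ by deleting the first row and column. Let $P=(P_1,\dots,P_r)^T$ be the vector of its signed submaximal Pfaffians, $I=(P_1,\dots,P_r)$ and $R=S/I$. As the first row of $\varphi$ varies, $\Pf\varphi$ runs through $I_d$. Notice that $\deg P_i=p_i<d$.

For general $\psi$, the ideal $I$ defines a reduced AG set of points $Z$ \cite{GM}, with minimal resolution \cite{BE}
\begin{equation}\label{res}
0\to S(-2\sigma)\xrightarrow{P}\bigoplus S(-\sigma-b_i)\xrightarrow{\psi}\bigoplus S(-\sigma+b_i)\to I\to0 .
\end{equation}
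Thus $M$ is dominant if and only if a general surface of degree $d$ contains one of these sets.

Let $H$ be the Hilbert function of $R$. The \emph{socle degree} $s$, that is, the least $j$ with $H(j)=\deg Z$, is
$$s=2\sigma-3=d+p_0-3.$$
We write $\gamma_j=H(j)-2H(j-1)+H(j-2)$ and $t=\lfloor s/2\rfloor$.

A family of finite sets, with irreducible base, is \emph{transitive} if the variety of members with one marked point is irreducible. It is \emph{doubly transitive} if the same also holds with two distinct marked points.

\begin{lem}\label{mono}
If $M$ is connected, the family of the sets $Z$ is doubly transitive.
\end{lem}

\begin{proof}
Call a position $(i,j)$, $i\ne j$, \emph{allowed} if $b_i+b_j>0$. Let $\mathcal P$ be the space of constant skew-symmetric $r\times r$ matrices supported on the allowed positions, and $\Sigma\subset\mathcal P$ the locus of corank at least $3$. Evaluation of $\psi$ at two distinct points is surjective onto $\mathcal P\times\mathcal P$. So it is enough to prove that $\Sigma$ is irreducible. All its components have codimension at most $3$.

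Write the number of allowed positions in row $j$ as $r-j+x_j$. Connectedness gives
$$x_1=0,\qquad x_2=1,\qquad x_j\ge2\ \ (j\ge3),\qquad x_j\ge3\ \ (j\ge k+2).$$
Consider the $3$-dimensional subspaces $W\subset\cc^r$ with an echelon basis whose first non-zero coordinates are in positions $J=\{j_1,j_2,j_3\}$. They form a cell of dimension $\sum(r-j_l)-3$. This cell is an orbit of the triangular group, which preserves $\mathcal P$. Computing at the coordinate subspace, we see that the pairs $(W,\psi)$ with $W\subset\ker\psi$ form a vector bundle over the cell, of total dimension at most $\dim\mathcal P-\sum x_{j_l}$.

Hence every component of $\Sigma$ is dominated, with finite general fibers, by the bundle of some $J=\{1,2,j\}$ with $x_j=2$. By finiteness, $\ker\psi=W$ at its general point. So some element of $\mathcal P$ is non-degenerate on the complement of $J$.

For $j<i\le k+1$, the indices $i$ and $r+4-i$ occupy symmetric places in this complement. Non-degeneracy forces the position $(i,r+4-i)$ to be allowed, so $x_i\ge3$. Therefore $j$ is the largest index with $x_j=2$, and there is only one component.
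\end{proof}

Put $N=\operatorname{Hom}_S(I,R)$. Every element of $N_0$ is induced by a first-order deformation $\dot\psi$ of $\psi$, through $P_i\mapsto\dot P_i$ \cite{Kl,KM}. These papers also compute $\dim N_0$. We derive the formula in the shape that we need.

\begin{prop}\label{dim}
Put $\rho=\gamma_t(\gamma_{t-1}-2)$ if $s$ is even, and $\rho=\binom{\gamma_t}2$ if $s$ is odd. Then
\begin{align}
\dim N_0-\deg Z&=\sum_{j=0}^t\gamma_j(4-\gamma_{j-2})+\rho,\label{quad}\\
\varepsilon(M)&=\dim N_0-H(d)-\mu=\dim N_0-\deg Z+\dm{p_0-4}-\mu.\label{eps}
\end{align}
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{count}
\dim N_0=\sum_{i<j}\dm{b_i+b_j}-\sum_{i,j}\dm{b_i-b_j}+\sum_{i\le j}\dm{-b_i-b_j}.
\end{equation}
For a matrix $c$ with $\deg c_{ij}=b_i-b_j$, the deformation $c\psi+\psi c^T$ has $\dot P=(\tr c-c^T)P$, so it induces $0$ in $N_0$. Conversely, let $\dot\psi$ induce $0$. After subtracting such a deformation we have $\dot P=0$. Then $\dot\psi P=0$, so $\dot\psi=c\psi=\frac12(c\psi+\psi c^T)$ for some $c$.

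Next suppose that $c\psi+\psi c^T=0$. Then $c^TP=(\tr c)P$, so $c^T=\tr c+\eta\psi$ with $\deg\eta_{ij}=-b_i-b_j$. The equation becomes $2(\tr c)\psi+\psi(\eta-\eta^T)\psi=0$, and the non-zero entries of least degree give $\tr c=0$. Since $\ker\psi=SP$ and $|b_i|<\sigma$, comparison of degrees shows that $\eta$ is symmetric and is determined by $c$. Every symmetric $\eta$ gives a solution. This proves \eqref{count}.

Let $\Phi$ be the linear functional on Laurent polynomials with $\Phi(z^m)=\dm m$, and let $B=\sum(z^{b_i}-z^{-b_i})$. Formula \eqref{count} reads $2\dim N_0=\Phi(B^2-B(z^2))$.

Put $w(x)=\gamma_{\sigma-1-x}$ for $x\in\sigma+\ZZ$, and $w(x)=0$ otherwise. The function $w$ is odd and vanishes for $x\ge\sigma$. Moreover $w(\sigma-1)=1$ and $\sum xw(x)=\deg Z$. By \eqref{res}, $B=U-DW$, where
$$U=z^\sigma-z^{-\sigma},\qquad D=z-2+z^{-1},\qquad W=\sum w(x)z^x.$$
We have $\Phi(Dz^m)=\max(m+2,0)$ and $D(z^2)=(z+2+z^{-1})D$. Also $\Phi(D^2z^m)$ is $1$ for $m=-2$ and $0$ otherwise. Hence
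\begin{align*}
\Phi(U^2-U(z^2))&=-2,\qquad \Phi(UDW)=\deg Z-1,\\
\Phi(D^2W^2)&=-2\sum_{x>0}w(x)w(x+2)+2w(\tfrac12)w(\tfrac32)+w(1)^2,\\
\Phi(D(z^2)W(z^2))&=4\deg Z+8\sum_{x>0}w(x)-4w(\tfrac12)-w(1).
\end{align*}
Substituting these gives \eqref{quad}.

Finally, $\dim I_d=\sum\dm{a_1+b_i}-\sum\dm{a_1-b_i}+\dm{2a_1-d}$ by \eqref{res}. With \eqref{count}, this gives the first equality in \eqref{eps}. The second follows from $H(d)+H(s-1-d)=\deg Z$, since $s-1-d=p_0-4<\alpha$.
\end{proof}

\begin{lem}\label{shape}
Let $M$ be connected.
\begin{enumerate}
\item We have $\gamma_j=j+1$ for $0\le j<\alpha$, and $\gamma_j=\alpha$ for $\alpha\le j<\beta$. For $\beta\le j\le t$, either $0\le\gamma_j<\gamma_{j-1}$ or $\gamma_j=\gamma_{j-1}=0$.
\item If $t\ge\alpha+\beta$, then $\sigma+b_i\le\alpha+\beta$ for all $i>k$.
\item If $\alpha\ge5$ and $\varepsilon(M)\ge0$, then $\alpha\le15$ and $\beta\le16$.
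\end{enumerate}
\end{lem}

\begin{proof}
Since $b_2>0$, we have $\beta\le t+1$. Let $0\le j\le t$. Then $\gamma_j\ge0$, because Gorenstein $h$-vectors of codimension three are unimodal \cite{St}. By \eqref{res},
$$\gamma_j-\gamma_{j-1}=1-u+v,\qquad u=\#\{i:b_i\ge\sigma-j\},\quad v=\#\{i:b_i\le j-\sigma\}.$$
Here $v\le k-1$. If $j<\beta$ then $v=0$, which gives the stated values. If $j\ge\beta$ and $v\le k-2$, connectedness gives $u\ge v+2$. If $v=k-1$ then $u=k$, and \eqref{res} gives $\gamma_{j-1}=\gamma_j=0$. This proves (1).

The sequence cannot decrease $\alpha+1$ times. So $v=k-1$ at $j=\alpha+\beta$, if this index is at most $t$. This is (2).

Now let $\alpha\ge5$. In \eqref{quad}, the terms with $j<\alpha$ add up to $2\alpha(\alpha+1)-\sum_{j=1}^{\alpha-1}(j^2-1)$. Each term with $\alpha<j<\beta$ equals $-\alpha(\alpha-4)$. Any other term is non-positive, except for at most one, with $\gamma_{j-2}=3$ and $\gamma_j=1$, which equals $1$. Moreover $\rho\le\alpha(\alpha-2)$. Summing, we get
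\begin{equation}\label{bound}
\begin{split}
\dim N_0-\deg Z+\binom{\alpha-1}3\le{}&\frac{\alpha(\alpha+1)(16-\alpha)}6-1\\
&-\max(\beta-\alpha-1,0)\,\alpha(\alpha-4).
\end{split}
\end{equation}
By \eqref{eps}, the left side is at least $\varepsilon(M)$. Since $(\alpha+1)/6\le\alpha-4$, (3) follows.
\end{proof}

\section{An incidence variety}

In this section $S=\cc[x_0,\dots,x_n]$. Let $\TT$ be a smooth irreducible variety parametrizing reduced finite sets in $\pp^n$ with constant Hilbert function $H$. For a general member $Z$, the symbols $I,R,N,s$ have the same meaning as above. Put $Q=\bigoplus_{j\in\ZZ}H^0\oo_Z(j)\supset R$.

Let $T\subset N_0$ be the image of the tangent space of $\TT$. We call the family \emph{complete} if $T=N_0$. An element $v\in N_0$ is determined by the tangent vectors $v(p)\in T_p\pp^n$, $p\in Z$, defined by $v(F)(p)=dF_p(v(p))$ for $F\in I$. For $Z'\subset Z$, let $\delta(Z')$ be the dimension of the image of $T$ in $\bigoplus_{p\in Z'}T_p\pp^n$. It is the number of parameters with which $Z'$ moves.

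\begin{prop}\label{inc}
A general hypersurface of degree $d$ contains a member of $\TT$ if and only if, for general $Z$ and general $F\in I_d$, the map
$$\ev_F:T\to R_d,\qquad v\mapsto v(F)$$
is surjective.
\end{prop}

\begin{proof}
The incidence variety $\II=\{(Z,F):F\in I_d\}$ is a vector bundle over $\TT$. The image of the differential of $\II\to S_d$ is the preimage of $\ev_F(T)$ in $S_d$. Now apply generic smoothness.
\end{proof}

We use the following standard fact (cf.\ \cite{Fl}).

\begin{lem}\label{kerim}
If $A$ has the largest rank in a linear space of linear maps, then $B(\ker A)\subset\operatorname{im}A$ for every $B$ in the space.
\end{lem}

\begin{proof}
Otherwise $A+zB$ has larger rank for small $z\ne0$.
\end{proof}

Suppose now that $Z$ is AG. By the Cayley--Bacharach theorem \cite{DGO}, there is a functional $\tau$ on $Q_{s-1}$, with non-zero coefficient at each point of $Z$, with the following property. For every $j\in\ZZ$, the spaces $R_j$ and $R_{s-1-j}$ are orthogonal complements for the perfect pairing $(f,g)\mapsto\tau(fg)$ on $Q_j\times Q_{s-1-j}$.

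\begin{lem}\label{key}
Let $Z$ be AG, with $I$ generated in degrees at most $d$, and let $e=d-s+1\ge0$. Fix $Z'\subset Z$ and a general $F\in I_d$. Put
\begin{align*}
K&=\{v\in N_0: v(F)\text{ vanishes on }Z'\},\\
G&=\{g\in Q_{-e}: g\text{ is supported on }Z',\ \tau(g\,v(F))=0\text{ for all }v\in N_0\}.
\end{align*}
\begin{enumerate}
\item $K$ is stable under multiplication by the functions $hg$, for $h\in S_e$ and $g\in G$.
\item If $g\in G$ and $g(p)\ne0$, no non-zero element of $K$ is supported at $p$ alone.
\item If $e\ge1$, $g\in G$ and $g(p)\ne0$, then $v(p)=0$ for all $v\in K$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $v\mapsto v(F)|_{Z'}$ depends linearly on $F$. By Lemma \ref{kerim},
\begin{equation}\label{orth}
\tau(g\,v(F'))=0\qquad\text{for all } v\in K,\ g\in G,\ F'\in I_d .
\end{equation}
Let $f$ be a generator of $I$, of degree $j\le d$. Taking $F'\in fS_{d-j}$, we see that $g\,v(f)$ is orthogonal to $R_{d-j}$. Hence it lies in $R_{j-e}$. So the homomorphism $gv:I\to Q$ takes its values in $R$, and $hgv\in N_0$. Clearly $hgv(F)$ vanishes on $Z'$. This proves (1).

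If $v\in K$ is supported at $p$ and $g(p)\ne0$, then \eqref{orth} gives $dF'_p(v(p))=0$ for all $F'\in I_d$. These differentials span the cotangent space at $p$, so $v=0$. This is (2).

Let $e\ge1$. For each $q\in Z\setminus\{p\}$, choose $h_q\in S_e$ vanishing at $q$ but not at $p$. By (1), $v\prod_q(h_qg)$ belongs to $K$. It is supported at $p$, where it is a non-zero multiple of $v(p)$. So (3) follows from (2).
\end{proof}

\begin{thm}\label{points}
Let $\TT$ be a complete family of reduced AG sets in $\pp^n$, of socle degree $s$, whose ideals are generated in degrees at most $d$. Let $Z$ be a general member.
\begin{enumerate}
\item Let $d\ge s$. A general hypersurface of degree $d$ contains a member of $\TT$ if and only if $\delta(Z')\ge\#Z'$ for every $Z'\subset Z$.
\item Let $d\ge s$ and $\TT$ be transitive, or let $d=s-1$ and $\TT$ be doubly transitive. A general hypersurface of degree $d$ contains a member of $\TT$ if and only if $\dim N_0\ge H(d)$.
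\end{enumerate}
\end{thm}

\begin{proof}
(1) Here $R_d=Q_d$, and $v(F)|_{Z'}$ depends only on the vectors $v(p)$, $p\in Z'$. So the condition is necessary, by Proposition \ref{inc}.

Conversely, suppose that $\ev_F$ is not surjective for general $F$. Choose a minimal $Z'$ such that $v\mapsto v(F)|_{Z'}$ is not surjective. By minimality, its image is a hyperplane, and $G$ is spanned by an element with support exactly $Z'$. By Lemma \ref{key}(3), all elements of $K$ vanish on $Z'$. Hence $\delta(Z')\le\dim N_0/K=\#Z'-1$.

(2) We show that $\ev_F$ is injective or surjective. Take $Z'=Z$, so that $K=\ker\ev_F$, and suppose that $\ev_F$ is not surjective. The spaces $G$ form a vector bundle over a dense open subset of $\II$.

If $d\ge s$, then $G\ne0$. Non-vanishing of $G$ at a marked point is a non-empty open condition. By transitivity, it holds at all points of $Z$ when $(Z,F)$ is general. So $K=0$ by Lemma \ref{key}(3).

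If $d=s-1$, then $G$ is a space of functions on $Z$ which strictly contains $R_0=\cc$. So it separates some pair of points. By double transitivity it separates all pairs, and thus it generates the algebra of all functions on $Z$. By Lemma \ref{key}(1), $K$ is spanned by elements supported at single points. By Lemma \ref{key}(2), with $g=1$, we get $K=0$.
\end{proof}

In higher degree, neither the Gorenstein property nor completeness is needed.

\begin{prop}\label{large}
Let $\TT$ be any transitive family, with ideals generated in degrees at most $m$. If $d\ge m+s$ and $(Z,F)$ is general, then $\ev_F:T\to R_d$ is injective or surjective.
\end{prop}

\begin{proof}
Let $v\in\ker\ev_F$, with $v(p)\ne0$. By Lemma \ref{kerim}, the image of $\ev_F$ contains $v(I_m)R_{d-m}=v(I_m)Q_{d-m}$. So it contains the sections supported at $p$. If $\ev_F$ were not surjective, transitivity would give a functional vanishing on its image with non-zero coefficient at $p$, a contradiction.
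\end{proof}

\section{The main result}

\begin{thm}\label{main}
Let $M$ be a connected degree matrix of degree $d\ge4$. If a general form of degree $d$ in $\cc[x_0,\dots,x_3]$ is a Pfaffian with degree matrix $M$, then $\varepsilon(M)\ge0$. The converse holds in each of the following cases:

1) $d\le2a_1+4$;

2) $d\ge109$.
\end{thm}

Only finitely many connected matrices satisfy neither condition, because $|a_i|\le a_1$ and $k-1\le\alpha<d$.

The family of section 3 is complete. From now on $\varphi\in V_M$ is general, $F=\Pf\varphi$, and $K$ is the kernel of $\ev_F:N_0\to R_d$. By Proposition \ref{inc} and \eqref{eps},
\begin{equation}\label{crit}
M\text{ is dominant}\iff\dim K\le\mu+\varepsilon(M).
\end{equation}

\begin{lem}\label{nec}
If $M$ is dominant and $d\ge4$, then $\dim K\ge\mu$.
\end{lem}

\begin{proof}
We may assume that $\mu>0$, and that the surface $X=\{F=0\}$ is smooth, with Picard group generated by $\oo_X(1)$. The cokernel $E$ of $\varphi:\bigoplus\oo(-a_i-a_1)\to\bigoplus\oo(a_i-a_1)$ is an ACM bundle of rank two on $X$. It has
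$$\det E=\oo_X(p_0),\qquad h^0E=\mu+1,\qquad h^0E(-1)=0,$$
and $Z$ is the zero scheme of its first generator. Since $p_0=\alpha>0$, the bundle is stable, hence simple.

Tensoring the Koszul resolution of $Z$ in $X$ with $E$ gives $h^0(E\otimes\ii_Z)=1$. So the sections of $E$ induce a $\mu$-dimensional space of first-order deformations of $Z$ in $X$. These come from changes of basis in $\varphi$, so they belong to $K$.
\end{proof}

For case 2) we need a vanishing lemma. Consider integers $p_1\le\dots\le p_{m+1}$ and $q_1\le\dots\le q_m$, with $p_i\ne q_j$ for all $i,j$, such that
\begin{equation}\label{pq}
q_j>p_{j+2}\quad(j<m),\qquad q_m>p_{m+1}.
\end{equation}

\begin{lem}\label{wedge}
Let $A$ be a general $(m+1)\times m$ matrix with $\deg A_{ij}=q_j-p_i$. Put $L=\coker\bigl(\bigoplus S(p_i)\to\bigoplus S(q_j)\bigr)$, $c=\sum q_j-\sum_{i\ge2}p_i$ and $\theta=c-2p_1-4$. Then $(\wedge^2L)_j=0$ for $j\ge\theta$, unless $m=2$ and $A$ is linear.
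\end{lem}

\begin{proof}
We use induction on $m$. For $m=1$ we have $\wedge^2L=0$, so let $m\ge2$.

Let $A_0:\mathcal F\to\mathcal G$ be the square matrix formed by the rows $2,\dots,m+1$, where $\mathcal F=\bigoplus_{i\ge2}\oo(p_i)$ and $\mathcal G=\bigoplus\oo(q_j)$. Its $j$-th column has at least $\min(j+1,m)$ entries of positive degree. Two-dimensional kernels with an echelon basis ending in positions $j<j'$ depend on $j+j'-3$ parameters, and each imposes at least $j+j'+1$ conditions. So $A_0$ has corank at most $1$ everywhere on $\pp^3$.

Let $L_0$ and $L_0^t$ be the graded cokernels of $A_0$ and of its dual. They define line bundles $\LL$ and $\LL^{-1}(c)$ on the surface $\det A_0=0$, which has degree $c$. The complex
$$0\to\wedge^2\mathcal F\to\mathcal F\otimes\mathcal G\to S^2\mathcal G\to\LL^2\to0$$
is exact, as one checks locally. So $H^1\LL^2(j)$ is dual to $(\wedge^2L_0^t)_{-j-4}$. The same argument applies to the dual matrix. Serre duality on the surface then gives a duality
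\begin{equation}\label{dual}
(\wedge^2L_0)_j\cong(\wedge^2L_0^t)_{c-4-j}^*,
\end{equation}
compatible with multiplication by forms.

The module $\wedge^2L_0^t$ vanishes in degrees below $p_2+p_3$, and $\wedge^2L$ is a quotient of $\wedge^2L_0$. So we are done unless $p_1=p_2=p_3$, and in that case only the degree $\theta$ remains. Put $\eta=q_1-p_1$.

Let $m=2$. Up to a shift, $\wedge^2L_0$ is the Artinian complete intersection defined by the entries of $A_0$, with socle in degree $\theta$. Unless $A$ is linear, the general form $A_{11}$ of degree $\eta$ is non-zero in this ring. So the ideal it generates contains the socle.

Let $m=3$ and let $A$ be linear. Its columns are three $4\times4$ matrices $X_1,X_2,X_3$ of constants, and $(\wedge^2L)_\theta$ is the cokernel of
$$\begin{pmatrix}0&X_3&-X_2\\-X_3&0&X_1\\X_2&-X_1&0\end{pmatrix}.$$
For $X_1=1$, the determinant is $\pm\det(X_2X_3-X_3X_2)$, as in \cite{Str}. This is non-zero in general.

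In the remaining cases, fix three non-collinear points and a non-zero form $h$ of degree $\eta$ vanishing at them. We claim that multiplication by $h$ is injective on $(\wedge^2L_0^t)_{2p_1}$.

Let $\nu=\#\{j:q_j=q_1\}$ and $l=\#\{i\ge2:p_i<q_1\}$. By \eqref{pq}, either $l>\nu$ or $l=\nu=m\ge3$. An element $\xi$ of the kernel satisfies $h\xi=\sum_{j\le\nu}C_j\wedge u_j$ in the free module, where the $C_j$ are columns of $A_0$ and $u_j\in\cc^l$. Let $U$ be the matrix with columns $u_j$. Evaluating at the three points, we get three general $l\times\nu$ matrices $B_1,B_2,B_3$ such that every $B_iU^T$ is symmetric.

This forces $U=0$. The case $(l,\nu)=(2,1)$ is clear. For $l\ge3$, we may add zero columns to $U$ and assume $\nu=l$, and it suffices to find one triple that works. Take $B_1=1$ and $B_2$ diagonal with distinct entries, so that $U$ is diagonal. Then take for $B_3$ the matrix of a cycle of length $l$. The claim follows.

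By \eqref{dual}, we now have $h(\wedge^2L_0)_{\theta-\eta}=(\wedge^2L_0)_\theta$. Let $e_1$ be the generator of $L_0$ corresponding to $q_1$. The module $L_0/Se_1$ is presented by a general $m\times(m-1)$ matrix satisfying \eqref{pq}. This matrix is not the exceptional one, since the linear case with $m=3$ was treated above. By induction, $\wedge^2(L_0/Se_1)$ vanishes in degree $\theta-\eta$. That is, $\wedge^2L_0=e_1\wedge L_0$ in this degree.

Therefore $\wedge^2(L_0/She_1)$ vanishes in degree $\theta$. This is the assertion for the first row $(h,0,\dots,0)$, and it follows for a general first row by semicontinuity.
\end{proof}

\begin{proof}[Proof of the main theorem]
Necessity follows from Lemma \ref{nec} and \eqref{crit}. Assume now that $\varepsilon(M)\ge0$.

In case 1) we have $d\ge s-1$, and $\dim N_0\ge H(d)$ by \eqref{eps}. We conclude by Lemma \ref{mono} and Theorem \ref{points}(2).

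So let $d\ge109$ and $p_0\ge5$, and suppose that $M$ is not dominant. We will show that $\dim K\le\mu$, which contradicts \eqref{crit}.

\smallskip
\emph{Step 1: the shape of $\varphi$.} Since $\alpha\ge p_0\ge5$, Lemma \ref{shape}(3) gives $\alpha+\beta\le31\le t$. Put $m=k-1$ and $q_j=\sigma+b_{r+1-j}$ for $1\le j\le m$. Connectedness gives \eqref{pq}, and Lemma \ref{shape}(2) gives $q_j\le31$. In particular $q_i+q_j-2\sigma<0$. Hence, after reordering the last $m$ rows and columns, every element of $V_M$ has the form
$$\varphi=\begin{pmatrix}\Theta&A'\\-A'^T&0\end{pmatrix}.$$
Here $A'$ has rows $0,\dots,m+1$ and columns $1,\dots,m$, with $\deg A'_{ij}=q_j-p_i$.

Let $\Delta_{ij}$ be the minor of $A'$ that omits the rows $i,j$, and let $I'$ be the ideal of these minors. Then $\Pf\varphi=\sum_{i<j}\pm\Theta_{ij}\Delta_{ij}$, so $F$ is a general element of $I'_d$.

\smallskip
\emph{Step 2: a second set of points.} The $j$-th column of $A'$ has at least $\min(j+3,m+2)$ entries of positive degree. Among constant matrices with this pattern, consider those with a kernel vector whose last non-zero coordinate is the $j$-th. They form a locus of codimension at least $4$ for $j<m$, and an irreducible locus for $j=m$. Every component of the degeneracy locus has codimension at most $3$, so the degeneracy locus is irreducible, of codimension $3$. It is generically reduced, because the last column is arbitrary. As in Lemma \ref{mono}, the ideals $I'$ therefore define a transitive family of reduced finite sets $Z'$.

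We have $\sum_{i=1}^{m+1}p_i=\sum q_j$. So the generators of $I'$ have degrees $p_i+p_j-p_0\le55$. The last shifts in the Eagon--Northcott resolution are $q_i+q_j-p_0\le57$, so the socle degree of $Z'$ is at most $54$. Thus Proposition \ref{large} applies. As $M$ is not dominant, the evaluation map of this family is injective. In other words, every $\dot\varphi$ in the kernel $\widetilde K$ of the differential of $\Pf$ satisfies
\begin{equation}\label{fixed}
\dot\Delta_{ij}\in I'\qquad\text{for all }i,j.
\end{equation}

\smallskip
\emph{Step 3: a curve through both sets.} Let $A$ be $A'$ without the row $0$. Its maximal minors $\Delta_{0j}=\pm P_j$, $1\le j\le k$, define an ACM curve $C$ containing $Z$ and $Z'$. A general Hilbert--Burch matrix satisfying \eqref{pq} defines a smooth curve \cite{GP,Sa}, so $C$ is smooth.

The row $0$ is a section of $\omega_C(4-p_0)$ with zero divisor $Z'$. The normal bundle $\mathcal N$ of $C$ has determinant $\omega_C(4)$, so $\mathcal N(-Z')\cong\mathcal N^\vee(p_0)$.

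An element of $\widetilde K$ induces an element $v\in K$ and a section $u\in H^0\mathcal N$. Every $v\in K$ arises in this way, because the first row of $\dot\varphi$ is arbitrary. By \eqref{fixed}, $u$ vanishes on $Z'$. If $u=0$, then $v$ kills both $I_C$ and $F$. These generate the maximal ideal at each point of $Z$, since $C$ is smooth and $F\in I_d$ is general, so $v=0$. It follows that
$$\dim K\le h^0\mathcal N^\vee(p_0)\le h^0\ii_C(p_0)+h^1\ii_C^2(p_0)=\mu+h^1\ii_C^2(p_0).$$

Write the Hilbert--Burch resolution as $0\to\mathcal E_1\to\mathcal E_0\to\ii_C\to0$. As $C$ is a local complete intersection, the sequence
$$0\to\wedge^2\mathcal E_1\to\mathcal E_1\otimes\mathcal E_0\to S^2\mathcal E_0\to\ii_C^2\to0$$
is exact. So $H^1\ii_C^2(p_0)$ is dual to $(\wedge^2L)_{-p_0-4}$, with $L$ as in Lemma \ref{wedge}. Here $c=\alpha\ge5$, which excludes the exceptional case, and $\theta=-\alpha-4\le-p_0-4$. Hence this space vanishes, and $\dim K\le\mu$.
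\end{proof}

\section{Subschemes and bundles on a general surface}

On a very general surface of degree $d\ge4$, every ACM bundle of rank two is, up to a twist, the cokernel of a skew-symmetric matrix whose Pfaffian is the equation of the surface \cite[Theorem B]{Be}. So for $d\ge109$, Theorem \ref{main} lists the resolutions of all such bundles with connected degree matrix. For sets of points, the answer is independent of the degree as soon as $d\ge s$.

\begin{cor}\label{hvec}
Consider the family of AG sets attached to a connected matrix, and let $d\ge\max(s,p_r)$. A general surface of degree $d$ contains a member of the family if and only if
$$\sum_{j=0}^t\gamma_j(4-\gamma_{j-2})+\rho\ge0 .$$
This always holds if the sets lie on a surface of degree at most $4$. It never holds if they lie on no surface of degree $10$.
\end{cor}

\begin{proof}
The criterion is Theorem \ref{points}(2) together with \eqref{quad}. If $\alpha\le4$, all terms of the sum are non-negative, the first one is $4$, and $\rho\ge-2$. If $\alpha\ge11$, then \eqref{bound} gives $\dim N_0<\deg Z$.
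\end{proof}

In the same way, every connected matrix with $\alpha\le4$ is dominant. This includes all those of degree $d\le3$. At the other extreme, the bound on the size known for linear matrices holds for all connected ones.

\begin{cor}
In any degree, a dominant connected matrix has size at most $30$.
\end{cor}

\begin{proof}
Since $k-1\le\alpha$, it suffices to show that $\alpha\le14$. By Theorem \ref{main} and Lemma \ref{shape}(3), we need only exclude $\alpha=15$. In that case \eqref{bound} gives $\varepsilon(M)\le39$, from the estimate $\rho\le195$.

If $t\ge15$, then $\rho$ and the term $j=15$ of \eqref{quad} add up to at most $13\gamma_{15}-10\gamma_{15}\le45$. If $s=29$, then $\rho=105$. In both cases $\varepsilon(M)<0$. If $s=28$, then $\psi$ is linear of size $31$, and $\dim N_0-\deg Z=-341$. Since $\dm{p_0-4}-\mu\le333$, again $\varepsilon(M)<0$.
\end{proof}

The bound is attained by the linear Pfaffians of degree $15$ \cite{Be}.

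\begin{ex}
Let $\psi$ be linear, of size $2\alpha+1$. Then
$$s=2\alpha-2,\qquad \deg Z=\frac{\alpha(\alpha+1)(2\alpha+1)}6,\qquad \dim N_0=4\alpha^2-1.$$
For $\alpha=10$ we get $385$ points moving with $399$ parameters. By Theorem \ref{points}, a general surface of any degree $d\ge17$ contains such a set. The corresponding bundle has $22$ generators, and on a very general surface it is stable for $17\le d\le20$. For $\alpha=11$ there are $506$ points and only $483$ parameters. So a general surface of degree $d\ge19$ contains no such set.
\end{ex}

\begin{ex}
Complete intersection points of type $(e_1,\dots,e_n)$ in $\pp^n$ form a complete, doubly transitive family, with $N_0=\bigoplus R_{e_i}$. Let $d\ge\sum e_i-n-1$ and $d\ge\max e_i$. Then a general hypersurface of degree $d$ contains such a set if and only if $\sum H(e_i)\ge H(d)$.
\end{ex}

\begin{ex}\label{notconn}
Connectedness cannot be dropped from Theorem \ref{main}. Take a large $\sigma\in\frac12+\ZZ$, any $d\ge s$, and
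$$(b_1,\dots,b_5)=(\sigma-9,\ \sigma-9,\ \tfrac12,\ \tfrac12,\ 17-\sigma).$$
The matrix $M$ is admissible, and $\gamma_j=1$ for $16\le j\le t$. By Proposition \ref{dim}, $\varepsilon(M)$ grows like $3t$, so it is positive.

However, the last column of $\psi$ has only two non-zero entries, both of degree $8$. Together with $P_5$, they cut out a complete intersection $Z'\subset Z$ of type $(8,8,c)$, where $c=2\sigma-17$. This subset has $64c$ points and moves with at most $64c-59$ parameters. By Theorem \ref{points}(1), $M$ is not dominant.
\end{ex}

\end{document}
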